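\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\class}[1]{\langle #1 \rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[quasi-stationary measures of contact process]{The quasi-stationary measures \\ of the subcritical contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the subcritical contact process modulo translations has only one quasi-stationary measure up to scaling, even when infinite measures and arbitrary eigenvalues are allowed. This holds on $\Z^d$, on every transitive graph, and on every countable group with summable infection rates. We also determine the domain of attraction, and show that uniqueness can fail on a directed transitive graph.
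\end{abstract}
\maketitle

\section{Introduction}

In the contact process, each site of a countable set $V$ is either healthy or infected.
An infected site $x$ recovers at rate $1$ and transmits the infection to $y$ at rate $a(x,y)$.
The classical case is $V=\Z^d$ with rate $\lambda$ between nearest neighbors, see~\cite{Liggett}.
Below a critical value $\lambda_c$, a finite infection disappears exponentially fast, and one asks what it looks like while it lasts.

Since a surviving infection wanders, we record its shape and forget its position.
This gives a Markov chain $(\zeta_t)_{t\ge0}$ on the set $\Lambda$ of non-empty finite configurations modulo translations, absorbed at $\emptyset$ at a time $\tau$.
Let $P_t$ be its sub-Markovian semigroup on $\Lambda$.
A \emph{quasi-stationary measure} is a non-zero $\mu:\Lambda\to[0,\infty)$ such that, for some $\theta\in\RR$,
\[
\mu P_t=e^{-\theta t}\mu \quad\text{for all } t\ge0 .
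\]
If $\mu$ has total mass one, it is a \emph{quasi-stationary distribution} (QSD) with absorption rate $\theta$.

On $\Z^d$, the law of $\zeta_t$ given $\tau>t$ converges from every fixed configuration to a QSD $\nu^*$.
This was shown in~\cite{FKM} for a discrete-time model and in~\cite{AEGR} in continuous time.
Sturm and Swart~\cite{SS} treat countable groups, and prove that there is only one QSD with finite mean size.
Arrejor\'ia, Groisman and Rolla~\cite{AGR} removed the moment condition for the nearest-neighbor process on $\Z^d$, so that $\nu^*$ is its only QSD.
Groisman, Rolla and Terra~\cite{GRT} have since proved the same for branching random walks and for branching processes with genealogy.

The subcritical Galton-Watson process behaves very differently.
It has a continuum of QSDs~\cite{SVJ}, whose domains of attraction are described by regular variation~\cite{RVJ}.
It also has infinite quasi-stationary measures for every $\theta\le0$, and Maillard~\cite{Maillard} has classified them all.
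The argument of~\cite{AGR} does not rule out such measures for the contact process.
It approximates conditional probabilities up to an additive error, and an infinite measure may put most of its weight on configurations for which these probabilities are far smaller than the error.

In this paper we prove that \emph{every quasi-stationary measure of the subcritical contact process, finite or infinite, is a multiple of $\nu^*$} (Theorem~\ref{thm:main}).
In particular, the chain has no stationary measure on $\Lambda$, not even an infinite one.
The result holds on all transitive graphs, and on all countable groups with no condition on the range or on the moments of the rates.
It comes from the formula
\[
\prob^A(\zeta_t=\zeta)=\big(\nu^*(\zeta)+o(1)\big)\,q\log\tfrac1q,
\qquad q=\prob^A(\tau\le t),
\]
in which the error is uniform over all finite initial configurations $A$, however small $q$ may be (Theorem~\ref{thm:local}).
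The same formula shows that an initial law is attracted to $\nu^*$ if and only if the truncated mean of its size is slowly varying (Theorem~\ref{thm:domain}).

Our general hypothesis is that the process is subcritical and that $\delta_\emptyset$ is its only stationary distribution.
The second condition follows from the first in the cases above, but it cannot be dropped altogether: on a tree oriented towards an end, a subcritical contact process can have a continuum of QSDs (Theorem~\ref{thm:tree}).

Following the first surviving site until its infection is reduced to a single point is an idea taken from~\cite{AEGR,DR,AGR}.
Those papers then isolate this point inside a large empty box.
We use Harris' inequality instead, which gives a lower bound containing the exact factor $q$.
A first moment computation then shows that this lower bound leaves no mass unaccounted for.

Section~\ref{sec:prelim} defines the process and collects the tools.
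Section~\ref{sec:unique} proves uniqueness, Section~\ref{sec:domain} identifies the domain of attraction, and Section~\ref{sec:tree} gives the counterexample.

\section{Preliminaries and main tools}\label{sec:prelim}

\subsection{Graphical representation}

Let $\Gamma$ be a group acting transitively on a countable set $V$, such that the stabilizer of a site has finite orbits.
We call the elements of $\Gamma$ translations, and fix $o\in V$.
The rates $a(x,y)\ge0$ are $\Gamma$-invariant, vanish for $x=y$, and satisfy
\[
|a|:=\sum_y a(o,y)<\infty,\qquad |a^\dagger|:=\sum_x a(x,o)<\infty .
\]
Take independent Poisson processes of \emph{recovery marks} at each $x$, with rate $1$, and of \emph{arrows} from $x$ to $y$, with rate $a(x,y)$.
Both are called marks \emph{attached to $x$}.
An \emph{open path} moves forward in time, jumps only along arrows and meets no recovery mark.
Let $\mathscr C^A_{s,t}$ be the set of sites reached at time $t$ by open paths from $A\times\{s\}$.

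Let $\bar\eta^A_t$ be the set $\mathscr C^A_{0,t}$ obtained when recovery marks are ignored.
Its size is dominated by a Yule process of rate $|a|$, so it has all moments when $A$ is finite.
This justifies Dynkin's formula for functions of polynomial growth in $|A|$.
Reversing time, we see in the same way that $\{z:y\in\bar\eta^z_t\}$ is a.s.\ finite.

An event is \emph{increasing} if it is preserved by adding arrows and removing recovery marks, and \emph{decreasing} if its complement is increasing.
Harris' inequality~\cite[Theorem~20.4]{LP} says that two decreasing events are positively correlated, and hence that an increasing and a decreasing event are negatively correlated.

\subsection{Definition of the processes}

The contact process started from $A$ is $\eta^A_t=\mathscr C^A_{0,t}$.
Write $\class{A}$ for the $\Gamma$-orbit of a finite set $A$, and let $\Lambda$ be the set of orbits of non-empty finite sets.
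The \emph{contact process modulo translations} is $\zeta^A_t=\class{\eta^A_t}$.
We often move the initial condition to the symbol $\prob$.
We identify invariant functions of $A$, such as $|A|$, with functions on $\Lambda$, and these are taken to vanish at $\emptyset$.
Since stabilizers have finite orbits, each $\zeta\in\Lambda$ has finitely many representatives containing a given site.

Let $\bullet\in\Lambda$ be the class of singletons and $q_t(A)=\prob^A(\tau\le t)$.
Absorption occurs only from $\bullet$, at rate $1$, so
\begin{equation}\label{eq:density}
\tfrac{\dd}{\dd t}\,q_t(A)=\prob^A(\zeta_t=\bullet).
\end{equation}
Define
\[
m(t)=\E|\eta^o_t|,\qquad
\rho(t)=\prob(o\in\eta^V_t),\qquad
m^\dagger(t)=\sum_x\prob(o\in\eta^x_t).
\]
The function $\rho$ is non-increasing and $\rho\le m^\dagger$.
The function $m$ is submultiplicative, so $\alpha=-\lim\frac1t\log m(t)$ exists and $m(t)\ge e^{-\alpha t}$.
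Our assumptions are
\begin{equation}\tag{S}\label{S}
\alpha>0,
\end{equation}
\begin{equation}\tag{E}\label{E}
\rho(t)\to0\quad\text{as }t\to\infty .
\end{equation}
Condition~\eqref{S} is subcriticality.
Condition~\eqref{E} says that $\delta_\emptyset$ is the only stationary distribution on the subsets of $V$.

There are two \emph{standard examples}.
In the first, $V$ is a connected, locally finite, transitive graph, $\Gamma$ is a transitive group of automorphisms, and $a(x,y)=\lambda$ for neighbors.
In the second, $V=\Gamma$ is a countable group and $a(x,y)=\lambda p(x^{-1}y)$ for an arbitrary summable $p\ge0$.
In both, \eqref{S} holds exactly when $\lambda$ is below the critical value for survival~\cite{BG,AJ,Swart18}.
Moreover, $\prob(o\in\eta^x_t)$ equals $\prob(x\in\eta^o_t)$ in the first example and $\prob(x^{-1}\in\eta^o_t)$ in the second.
So $m^\dagger=m$ in both, and \eqref{S} implies~\eqref{E}.

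Below, $c$ and $C$ are positive constants that depend only on the rates and may change from line to line.

\subsection{Exploring one cluster}

\begin{lemma}\label{lem:explore}
Let $x\in V$ and $A,B,W\subseteq V$, and let $N=\{\eta^B_t\cap\eta^x_t=\emptyset\}$.
For every event $H$ determined by $(\eta^x_s)_{s\le t}$,
\[
\prob\big(H\cap N\cap\{(\eta^A_t\setminus\eta^x_t)\cap W=\emptyset\}\big)
\ge\prob(H\cap N)\,\prob(\eta^A_t\cap W=\emptyset).
\]
\end{lemma}

\begin{proof}
Call a mark at time $s\le t$ \emph{used} if it is attached to a site of $\eta^x_{s-}$.
The used marks are finitely many and determine $(\eta^x_s)_{s\le t}$.
By the strong Markov property at their times, conditionally on the used marks the other marks are Poisson with the original rates on $\{(y,s):y\notin\eta^x_{s-}\}$.
So we may first sample the used marks, and then take the marks in this region from an independent copy $\omega'$ of the graphical representation.

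Condition on the used marks.
Then $N$ is a decreasing event of $\omega'$.
An open path that ends at time $t$ outside $\eta^x_t$ is outside $\eta^x_s$ at every time $s$, so it is also open in $\omega'$.
Hence $\{(\eta^A_t\setminus\eta^x_t)\cap W=\emptyset\}$ contains the decreasing event $\{\eta^A_t(\omega')\cap W=\emptyset\}$.
Apply Harris' inequality to $\omega'$ and integrate over $H$.
\end{proof}

\subsection{The process started from one site}

Existence of $\nu^*$ and convergence to it are known on $\Z^d$ and on groups~\cite{AEGR,SS}.
We include a proof in the present setting because we also need the estimate~\eqref{eq:taboo}.
The construction of the eigenfunction and its use in a Doob transform follow~\cite{Swart09,SS,Swart18}.

\begin{proposition}\label{prop:one}
Assume~\eqref{S}.
There is a QSD $\nu^*$ with absorption rate $\alpha$, with $\nu^*(\bullet)=\alpha$ and with $\kappa:=\sum_\zeta|\zeta|\nu^*(\zeta)<\infty$.
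For some $c_*,\varepsilon>0$ and all integers $n\ge1$,
\begin{gather}
\sum_\zeta|\zeta|\,\big|e^{\alpha t}P_t(\bullet,\zeta)-c_*\nu^*(\zeta)\big|\to0
\quad\text{as }t\to\infty,
\label{eq:yaglom}\\
\E^\bullet\big[\,|\zeta_n|\,;\ \zeta_1\ne\bullet,\dots,\zeta_n\ne\bullet\big]\le Ce^{-(\alpha+\varepsilon)n}.
\label{eq:taboo}
\end{gather}
\end{proposition}

\begin{proof}
For $r<\alpha$ and finite $A$, let
\[
h_r(A)=\int_0^\infty e^{rt}\,\E|\eta^A_t|\,\dd t\Big/\int_0^\infty e^{rt}m(t)\,\dd t .
\]
Then $1\le h_r(A)\le|A|$ for $A\ne\emptyset$.
Let $h$ be a pointwise limit of $h_r$ along a sequence $r\uparrow\alpha$.
The denominator diverges because $m(t)\ge e^{-\alpha t}$, so the Markov property and dominated convergence give $P_sh=e^{-\alpha s}h$.
Hence $Lh=-\alpha h$, where $L$ is the generator.

We have $h(\bullet)=1$ and $0\le h(A\cup\{y\})-h(A)\le1$.
The sets $\eta^A_t\setminus\eta^{A\setminus\{x\}}_t$, $x\in A$, are disjoint, so
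\[
\sum_{x\in A}\big(h(A)-h(A\setminus\{x\})\big)\le h(A).
\]
This bounds the downward part of $Lh(A)$.
The upward part is smaller, since $Lh\le0$.
Therefore
\begin{equation}\label{eq:variation}
\sum_{A'\ne A}L(A,A')\,|h(A')-h(A)|\le2h(A).
\end{equation}
Also, taking $s=\log|A|$,
\[
h(A)\ge e^{\alpha s}\prob^A(\tau>s)\ge e^{\alpha s}\big(1-(1-e^{-s})^{|A|}\big)\ge\tfrac12|A|^\alpha .
\]
Fix an integer $k\ge\max(3,1/\alpha)$, so that $|A|\le2^kh(A)^k$.
The jumps of $h$ are at most $1$, so Taylor's formula and~\eqref{eq:variation} give
\[
L(h^k)\le-k\alpha h^k+Ch^{k-1}\le-2\alpha h^k+C'h .
\]
Hence $P_t(h^k)\le e^{-2\alpha t}h^k+Ke^{-\alpha t}h$ with $K=C'/\alpha$.
In terms of the Markov semigroup $Q_t(\zeta,\zeta')=e^{\alpha t}P_t(\zeta,\zeta')h(\zeta')/h(\zeta)$ and the function $\Phi=h^{k-1}\ge1$, this reads
\begin{equation}\label{eq:drift}
Q_t\Phi\le e^{-\alpha t}\Phi+K .
\end{equation}

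Fix $R>\max\{1,2K/(1-e^{-\alpha})\}$.
The size $|\zeta|$ is bounded on $\{\Phi\le R\}$.
In one unit of time it may happen that no arrow leaves the configuration and all but one of its sites recover.
Therefore $p:=\inf\{Q_1(\zeta,\bullet):\Phi(\zeta)\le R\}>0$.
This minorization and~\eqref{eq:drift} are the hypotheses of Harris' ergodic theorem~\cite[Theorems~1.2, 1.3 and~3.2]{HM}.
It states that $Q_1$ has a unique invariant probability $\pi$, that $\pi\Phi<\infty$, and that
\[
\sum_\zeta\Phi(\zeta)\,|Q_n(\bullet,\zeta)-\pi(\zeta)|\to0 .
\]
By uniqueness, $\pi Q_t=\pi$ for all $t$, and by~\eqref{eq:drift} the convergence extends to real times.
Let $c_*=\sum_\zeta\pi(\zeta)/h(\zeta)$ and $\nu^*=\pi/(c_*h)$.
Then $\nu^*P_t=e^{-\alpha t}\nu^*$, and~\eqref{eq:density} gives $\nu^*(\bullet)=\alpha$.
Since $|\zeta|\le2^kh(\zeta)\Phi(\zeta)$, we also get $\kappa<\infty$ and~\eqref{eq:yaglom}.

Finally, let $\tilde Q(\zeta,\zeta')=Q_1(\zeta,\zeta')\mathbf 1_{\zeta'\ne\bullet}$ and $\Psi=\Phi+K/p$.
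Treating $\{\Phi\le R\}$ and $\{\Phi>R\}$ separately, we find
\[
\tilde Q\Psi\le\tfrac12(1+e^{-\alpha})\Phi+K/p\le e^{-\varepsilon}\Psi
\]
for some $\varepsilon>0$.
Thus $\tilde Q^n\Psi(\bullet)\le Ce^{-\varepsilon n}$, which implies~\eqref{eq:taboo}.
\end{proof}

Write $u(t)=P_t(\bullet,\bullet)$.
By~\eqref{eq:yaglom}, there is $c_0\in(0,1]$ such that
\begin{equation}\label{eq:order}
c_0e^{-\alpha t}\le u(t)\le m(t)\le Ce^{-\alpha t}\quad\text{for all }t\ge0 .
\end{equation}

\section{Uniqueness of the quasi-stationary measure}\label{sec:unique}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume~\eqref{S} and~\eqref{E}.
Every quasi-stationary measure, finite or infinite, is a multiple of $\nu^*$.
More generally, let $\mu:\Lambda\to[0,\infty)$, and suppose that for arbitrarily large $t$ there is a measure $\mu_t$ on $\Lambda$ with $\mu=\mu_tP_t$.
Then $\mu$ is a multiple of $\nu^*$.
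\end{theorem}

The measures $\mu_t$ are arbitrary, so we need to control $\prob^A(\zeta_t=\zeta)$ with a small relative error for all $A$ at once.
From now on, suprema over $A$ run over the non-empty finite subsets of $V$.

\begin{theorem}\label{thm:local}
Assume~\eqref{S} and~\eqref{E}.
For every $\zeta\in\Lambda$, as $t\to\infty$,
\[
\sup_A\bigg|\frac{\prob^A(\zeta_t=\zeta)}{q_t(A)\log(1/q_t(A))}-\nu^*(\zeta)\bigg|\to0
\quad\text{and}\quad
\sup_A\bigg|\frac{\kappa\log(1/q_t(A))}{\E|\eta^A_t|}-1\bigg|\to0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\zeta$.
Apply Theorem~\ref{thm:local} to $\zeta$ and to $\bullet$, recalling that $\nu^*(\bullet)=\alpha>0$.
We obtain $\epsilon_t\to0$ such that
\[
\big|P_t(\zeta',\zeta)-\alpha^{-1}\nu^*(\zeta)P_t(\zeta',\bullet)\big|\le\epsilon_t\,P_t(\zeta',\bullet)
\quad\text{for all }\zeta'\in\Lambda .
\]
Summing against $\mu_t$ gives $|\mu(\zeta)-\alpha^{-1}\nu^*(\zeta)\mu(\bullet)|\le\epsilon_t\,\mu(\bullet)$, and we let $t\to\infty$.
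For a quasi-stationary measure, take $\mu_t=e^{\theta t}\mu$.
\end{proof}

\begin{remark}
The conclusion also holds for every non-zero $\mu\ge0$ that solves the balance equations $\mu L=-\theta\mu$ on $\Lambda$.
Indeed, the support of $\mu$ is closed under transitions within $\Lambda$.
On this support, $\mu(\zeta')L(\zeta',\zeta)/\mu(\zeta)+\theta\mathbf 1_{\zeta=\zeta'}$ is a conservative matrix of rates from $\zeta$ to $\zeta'$.
Each jump changes $|\zeta|$ by one and the total rate is $O(|\zeta|)$, so this chain does not explode.
Reversing paths shows that its transition function is $e^{\theta t}\mu(\zeta')P_t(\zeta',\zeta)/\mu(\zeta)$.
Summing over $\zeta'$ gives $\mu P_t=e^{-\theta t}\mu$.
\end{remark}

The rest of this section is devoted to Theorem~\ref{thm:local}.
We first study the infection of one site $x$ in the presence of an arbitrary set $B\subseteq V\setminus\{x\}$ of other infected sites.
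Let
\[
N_t=\{\eta^B_t\cap\eta^x_t=\emptyset\},\qquad
U(t)=\prob(\zeta^x_t=\bullet,\,N_t),\qquad
M(t)=\E|\eta^x_t\setminus\eta^B_t| .
\]
Considering the event that no mark involves $x$, we get
\begin{equation}\label{eq:trivial}
e^{-(1+|a|+|a^\dagger|)t}\le U(t)\le M(t).
\end{equation}
The next lemma says that, once the infection of $x$ is a single site outside $\eta^B_r$, it is unlikely to meet the infection of $B$ soon.
The bound is relative to the probability of having reached this situation.
Let $Z_s=\{z\in V:\eta^z_s\cap\eta^o_s\ne\emptyset\}$.

\begin{lemma}\label{lem:restart}
Let $H\subseteq\{\zeta^x_r=\bullet\}$ be determined by $(\eta^x_v)_{v\le r}$.
For $f:\Lambda\to[0,\infty)$ and $s\ge0$,
\[
\E\big[f(\zeta^x_{r+s});\,H\cap N_r\cap N_{r+s}^c\big]
\le\prob(H\cap N_r)\,\E\big[f(\zeta^o_s)\min(1,\rho(r)|Z_s|)\big].
\]
If $f(\zeta)\le|\zeta|$ and $s\le S$, the last expectation is at most a number $\delta_S(r)$ that depends only on $S$, $r$ and the rates.
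Under~\eqref{E}, $\delta_S(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $H_y=H\cap\{\eta^x_r=\{y\}\}$.
Lemma~\ref{lem:explore} with $A=B$ and $W=\{z\}$ gives
\[
\prob\big(H_y\cap N_r\cap\{z\in\eta^B_r\}\big)\le\rho(r)\,\prob(H_y\cap N_r)
\quad\text{for all }z .
\]
On $H_y$ we have $\eta^x_{r+s}=\mathscr C^y_{r,r+s}$, and $N_{r+s}$ fails exactly when $\eta^B_r$ meets the set $\{z:\mathscr C^z_{r,r+s}\cap\mathscr C^y_{r,r+s}\ne\emptyset\}$.
Both sets are determined by the marks after time $r$, and jointly they are distributed as a translate of $(\eta^o_s,Z_s)$.
Condition on these marks, apply a union bound over $z$, and sum over $y$.

For the last claims, let $\bar Z_S=\{z:\bar\eta^z_S\cap\bar\eta^o_S\ne\emptyset\}$, which is a.s.\ finite.
Take $\delta_S(r)=\E\big[|\bar\eta^o_S|\min(1,\rho(r)|\bar Z_S|)\big]$ and use dominated convergence.
\end{proof}

\begin{proposition}\label{prop:cluster}
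Assume~\eqref{S} and~\eqref{E}.
For every $\zeta\in\Lambda$, as $t\to\infty$,
\[
\frac{\prob(\zeta^x_t=\zeta,\,N_t)}{M(t)}\to\frac{\nu^*(\zeta)}{\kappa}
\qquad\text{and}\qquad
\frac{e^{\alpha s}M(t+s)}{M(t)}\to1,
\]
uniformly in $x$, $B$ and $s\in[0,1]$.
\end{proposition}

\begin{proof}
Let $\varepsilon$ be as in~\eqref{eq:taboo}.
We first show that
\begin{equation}\label{eq:harnack}
U(r)\le Ce^{(\alpha+\varepsilon/4)(t-r)}\,U(t)\quad\text{for all }0\le r\le t .
\end{equation}
Choose $S$ with $e^{-\varepsilon S/4}\le c_0/2$, and then $r_0$ with $\delta_S(r)\le\frac12c_0e^{-\alpha S}$ for $r\ge r_0$.
Use the Markov property and Lemma~\ref{lem:restart} with $H=\{\zeta^x_r=\bullet\}$ and $f=\mathbf 1_{\{\bullet\}}$.
For $r\ge r_0$ and $s\le S$, they give
\[
U(r+s)\ge U(r)\big(u(s)-\delta_S(r)\big)\ge\tfrac12c_0e^{-\alpha s}U(r).
\]
Iterating proves~\eqref{eq:harnack} for $r\ge r_0$.
On $[0,r_0]$ we have $c\le U\le1$ by~\eqref{eq:trivial}, and the general case follows.

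Now take integers $\ell\ge1$ and $n>2\ell$, and let $t\in[n,n+2]$.
Let $\sigma$ be the first integer $k\in(n-2\ell,n-\ell]$ with $\zeta^x_k=\bullet$, and let $\sigma=\infty$ if there is none.
We will use that
\begin{equation}\label{eq:swallow}
\text{on }\{\zeta^x_k=\bullet\}\cap N_k^c,\quad\eta^x_t\subseteq\eta^B_t\ \text{ for all }t\ge k .
\end{equation}

On $\{\sigma=\infty\}$, let $j\le n-2\ell$ be the last integer in $[0,n-\ell]$ with $\zeta^x_j=\bullet$.
Apply~\eqref{eq:swallow} and the Markov property at times $j$ and $n-\ell$.
Using~\eqref{eq:taboo}, \eqref{eq:order} and~\eqref{eq:harnack}, we get
\begin{equation}\label{eq:nocut}
\begin{split}
\E\big[|\eta^x_t\setminus\eta^B_t|\,;\,\sigma=\infty\big]
&\le C\sum_{j=0}^{n-2\ell}U(j)\,e^{-(\alpha+\varepsilon)(n-\ell-j)}\,e^{-\alpha\ell}\\
&\le C\,U(t)\sum_{j=0}^{n-2\ell}e^{-\varepsilon(n-j)/4}
\le Ce^{-\varepsilon\ell/2}M(t).
\end{split}
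\end{equation}
In the second line we used $n-\ell-j\ge(n-j)/2$.

Write $\Delta$ for any quantity that tends to $0$ when first $n\to\infty$ and then $\ell\to\infty$, uniformly in $x$, $B$ and $t\in[n,n+2]$.
For $k\in(n-2\ell,n-\ell]$, let $p_k=\prob(\sigma=k,\,N_k)$, and note that $\ell\le t-k\le2\ell+2$.
If $0\le f(\zeta)\le|\zeta|$, the Markov property and~\eqref{eq:yaglom} give
\[
\E\big[f(\zeta^x_t);\,\sigma=k,\,N_k\big]=p_k\,e^{-\alpha(t-k)}\big(c_*\nu^*(f)+\Delta\big).
\]
By Lemma~\ref{lem:restart}, the contribution of $N_t^c$ to this expectation is at most $p_k\delta_{2\ell+2}(k)$, which is $p_ke^{-\alpha(t-k)}\Delta$.
So the same formula holds with $N_k\cap N_t$ in place of $N_k$.

By~\eqref{eq:swallow}, on $\{\sigma=k\}$ the event $\{\zeta^x_t=\zeta\}\cap N_t$ is contained in $N_k$, and
\[
|\eta^x_t|\,\mathbf 1_{N_k\cap N_t}\le|\eta^x_t\setminus\eta^B_t|\le|\eta^x_t|\,\mathbf 1_{N_k}.
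\]
On $\{\sigma=\infty\}$, the indicator of $\{\zeta^x_t=\zeta\}\cap N_t$ is at most $|\eta^x_t\setminus\eta^B_t|$.
Sum over $k$ and add~\eqref{eq:nocut}.
With $w=c_*\sum_kp_ke^{\alpha k}$, we obtain
\begin{align*}
\prob(\zeta^x_t=\zeta,\,N_t)&=(\nu^*(\zeta)+\Delta)\,we^{-\alpha t}+\Delta M(t),\\
M(t)&=(\kappa+\Delta)\,we^{-\alpha t}+\Delta M(t).
\end{align*}
Since $M(t)>0$ and $w$ does not depend on $t\in[n,n+2]$, both limits follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $A=\{x_1,\dots,x_n\}$.
Let $N^i_t$ and $M_i(t)$ be the objects defined above for $x=x_i$ and $B=\{x_1,\dots,x_{i-1}\}$.
Then
\begin{equation}\label{eq:sum}
\sum_iM_i(t)=\E|\eta^A_t| .
\end{equation}
Define
\[
R^A_t(\zeta)=\frac{\kappa\,\prob^A(\zeta_t=\zeta)}{q_t(A)\,\E|\eta^A_t|}.
\]
We claim that $R^A_t(\zeta)\to\nu^*(\zeta)$ uniformly in $A$.

For the lower bound, consider the events
\[
\{\zeta^{x_i}_t=\zeta\}\cap N^i_t\cap\{\eta^A_t=\eta^{x_i}_t\},\qquad i=1,\dots,n .
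\]
Each of them implies $\zeta^A_t=\zeta$.
They are disjoint, because on the $i$-th one $x_i$ is the first site of $A$ whose infection survives to time $t$.
Lemma~\ref{lem:explore} with $W=V$ therefore gives
\[
\prob^A(\zeta_t=\zeta)\ge q_t(A)\sum_i\prob(\zeta^{x_i}_t=\zeta,\,N^i_t).
\]
By Proposition~\ref{prop:cluster} and~\eqref{eq:sum},
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\,\inf_AR^A_t(\zeta)\ge\nu^*(\zeta)\quad\text{for every }\zeta\in\Lambda .
\end{equation}

For the upper bound, let $F\subseteq\Lambda$ be finite.
Let $W_y$ be the union of all sets that contain $y$ and whose class is in $F$.
It is finite, and $|W_y|=|W_o|$.
Harris' inequality gives
\[
\prob(y\in\eta^A_t,\ \zeta^A_t\in F)\le\prob(y\in\eta^A_t,\ \eta^A_t\subseteq W_y)
\le\prob(y\in\eta^A_t)\,\prob(\eta^A_t\subseteq W_y),
\]
and also
\[
q_t(A)\ge\prob(\eta^A_t\subseteq W_y)\,\prob(\eta^A_t\cap W_y=\emptyset)
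\ge\prob(\eta^A_t\subseteq W_y)\,\big(1-|W_o|\rho(t)\big).
\]
Combining the two and summing over $y$, we get, for large $t$ and all $A$,
\[
\sum_{\zeta\in F}|\zeta|\,R^A_t(\zeta)\le\frac{\kappa}{1-|W_o|\rho(t)} .
\]
Apply~\eqref{eq:lower} to all terms but one.
For $\zeta\in F$, this yields
\[
|\zeta|\,\limsup_{t\to\infty}\,\sup_AR^A_t(\zeta)\le\kappa-\sum_{\zeta'\in F\setminus\{\zeta\}}|\zeta'|\,\nu^*(\zeta').
\]
As $F\uparrow\Lambda$, the right-hand side tends to $|\zeta|\nu^*(\zeta)$.
This proves the claim.

It remains to prove the second limit in the theorem, since together with the claim it implies the first.
Below, every $o(1)$ is uniform in $A$.
By~\eqref{eq:density} and the claim for $\zeta=\bullet$,
\[
\tfrac{\dd}{\dd t}\log q_t(A)=(\alpha+o(1))\,\kappa^{-1}\E|\eta^A_t| .
\]
By Proposition~\ref{prop:cluster} and~\eqref{eq:sum}, $\E|\eta^A_{t+s}|=(1+o(1))e^{-\alpha s}\E|\eta^A_t|$ uniformly in $s\in[0,1]$.
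Iterating this relation, we get
\[
\int_t^\infty\E|\eta^A_s|\,\dd s=(\alpha^{-1}+o(1))\,\E|\eta^A_t| .
\]
Since $q_s(A)\to1$ as $s\to\infty$, integrating the derivative from $t$ to $\infty$ gives $\log(1/q_t(A))=(1+o(1))\,\kappa^{-1}\E|\eta^A_t|$.
\end{proof}

\section{The domain of attraction}\label{sec:domain}

In this section we assume~\eqref{S} and $\int_0^\infty m^\dagger(t)\,\dd t<\infty$.
This implies~\eqref{E}, and it holds throughout the subcritical phase of both standard examples.

\begin{theorem}\label{thm:domain}
Let $\mu$ be a probability on $\Lambda$, and let $X=|\zeta_0|$ with $\zeta_0$ distributed as $\mu$.
Then $\prob^\mu(\zeta_t\in\cdot\mid\tau>t)\to\nu^*$ in total variation if and only if
\begin{equation}\label{eq:slow}
\lim_{r\to\infty}\frac{r\,\prob(X>r)}{\E[X\wedge r]}=0,
\end{equation}
that is, if and only if $r\mapsto\E[X\wedge r]$ is slowly varying.
For any $\mu$, every pointwise subsequential limit of these conditional laws is a multiple of $\nu^*$.
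\end{theorem}

Thus the domain of attraction depends neither on the rates nor on the geometry of the initial configuration.

\begin{lemma}\label{lem:linear}
For all large $t$ and all finite $A$,
\[
c\,|A|e^{-\alpha t}\le\E|\eta^A_t|\le C|A|e^{-\alpha t}.
\]
\end{lemma}

\begin{proof}
The upper bound follows from~\eqref{eq:order}.
For the lower bound, we first estimate $\E|Z_s|$.
Suppose that $z\in Z_s\setminus\{o\}$.
Take an open path from $(z,0)$ to $\eta^o_s\times\{s\}$, and let $v$ be the first time at which it lies in $\eta^o_v$.
At time $v$ there is an arrow, in one direction or the other, between some $y\in\eta^z_{v-}\setminus\eta^o_{v-}$ and some $y'\in\eta^o_{v-}$.
From the tip of this arrow, an open path reaches time $s$.
Lemma~\ref{lem:explore} with $B=\emptyset$ gives
\[
\prob(y\in\eta^z_v\setminus\eta^o_v,\ y'\in\eta^o_v)\le\prob(y\in\eta^z_v)\,\prob(y'\in\eta^o_v).
\]
Taking the expected number of such arrows and summing over $z$, we get
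\[
\E|Z_s|\le m(s)+(|a|+|a^\dagger|)\int_0^sm^\dagger(v)\,m(v)\,m(s-v)\,\dd v\le Ce^{-\alpha s}.
\]
Lemma~\ref{lem:restart} now gives
\[
U(r+s)\ge U(r)\big(u(s)-\rho(r)\E|Z_s|\big)\ge U(r)\big(c_0-C\rho(r)\big)e^{-\alpha s}.
\]
Fix $r$ with $C\rho(r)\le c_0/2$, and conclude with~\eqref{eq:trivial} and~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Let $G_t=\log(1/q_t(\zeta_0))$.
By Theorem~\ref{thm:local},
\[
\prob^\mu(\zeta_t=\zeta\mid\tau>t)=\big(\nu^*(\zeta)+o(1)\big)\,\frac{\E[G_te^{-G_t}]}{\E[1-e^{-G_t}]}.
\]
The ratio lies in $[0,1]$ and does not depend on $\zeta$, which proves the last assertion.
By Scheff\'e's lemma, convergence to $\nu^*$ holds exactly when this ratio tends to $1$.

Put $r=e^{\alpha t}$.
By Theorem~\ref{thm:local} and Lemma~\ref{lem:linear}, $cX/r\le G_t\le CX/r$ for large $t$.
Up to constant factors, $1-e^{-g}$ is $g\wedge1$ and $1-e^{-g}-ge^{-g}$ is $(g\wedge1)^2$.
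So the ratio tends to $1$ if and only if
\begin{equation}\label{eq:second}
\E[(X\wedge r)^2]=o\big(r\,\E[X\wedge r]\big).
\end{equation}
This implies~\eqref{eq:slow}, because $r^2\prob(X>r)\le\E[(X\wedge r)^2]$.
Conversely, \eqref{eq:slow} implies~\eqref{eq:second}, because $\E[(X\wedge r)^2]=2\int_0^rv\,\prob(X>v)\,\dd v$ and $\E[X\wedge v]$ is non-decreasing in $v$.
Finally, \eqref{eq:slow} is equivalent to slow variation, since
\[
r\,\prob(X>2r)\le\E[X\wedge2r]-\E[X\wedge r]\le r\,\prob(X>r).
\qedhere
\]
\end{proof}

\section{A subcritical process with many QSDs}\label{sec:tree}

Let $V$ be the tree in which every site has one parent and $b$ children, and let $\Gamma$ be the group of automorphisms that preserve the parent relation.
Let $a(x,y)=\lambda$ if $y$ is the parent of $x$, and $a(x,y)=0$ otherwise.
Counting paths gives $m(t)\le e^{-(1-\lambda)t}$ and $m^\dagger(t)\le e^{-(1-b\lambda)t}$.
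So the process is subcritical for $\lambda<1$, and Theorem~\ref{thm:main} applies for $\lambda<1/b$.

\begin{theorem}\label{thm:tree}
If $\lambda=\frac12$ and $b$ is large enough, then every $\theta\in(0,\alpha]$ is the absorption rate of some QSD.
\end{theorem}

The reason is that the last survivors of a large subtree are all close to its root, so they do not drift apart.
Let $A_n$ consist of $o$ and its descendants up to generation $n$, and let
\[
g_n(t)=\prob(o\in\eta^{A_n}_t),\qquad t_n=\max\{t:g_n(t)\ge1/b\}.
\]
The function $g_n(t)$ is non-decreasing in $n$, and it is continuous and non-increasing in $t$, because descendants of $o$ outside $A_n$ are never infected.
A site of generation $k\le n$ belongs to $\eta^{A_n}_t$ with probability $g_{n-k}(t)$.
Put $\beta=\log b$ and $\gamma=1-7/\beta$, and assume that $\beta\ge128e^{16}$.
Since $g_0(t)=e^{-t}$, we have $t_n\ge\beta$.

As in subsequential tightness arguments for branching random walks, which go back to~\cite{DH}, we only control a well-chosen set of values of $n$.

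\begin{lemma}\label{lem:front}
We have $t_n\to\infty$, and there is an infinite set $\mathcal N$ such that
\[
g_{n-k}(t)\le4\,(2b)^{-k}e^{\gamma(t_n-t+1)}
\quad\text{for all }n\in\mathcal N,\ 0\le k\le n,\ t\ge1 .
\]
\end{lemma}

\begin{proof}
Let $I_n=\int_0^\infty e^{\gamma t}g_n(t)\,\dd t$.
Counting open paths gives
\[
g_n(t)\le e^{-t}\sum_{j\le n}\frac{(bt)^j}{j!}\le(b\beta)^ne^{-(1-1/\beta)t}.
\]
Split the integral $I_n$ at the time when this bound equals $1$, and use $g_n\le1$ before that time.
Since $\gamma/(1-1/\beta)\le1-6/\beta$, we obtain
\begin{equation}\label{eq:Iupper}
I_n\le C(b\beta)^{(1-6/\beta)n}\le C(e^{-6}b\beta)^n .
\end{equation}

Next, suppose that the last recovery mark at $o$ before $t$ is at time $t-s$, with $1\le s<t$.
Under initial condition $A_{n+1}$, each child of $o$ is infected at time $t-s$ with probability $g_n(t-s)$.
With probability $\frac13(1-e^{-3s/2})\ge\frac14$, the next mark attached to this child is an arrow and comes before $t$.
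All these events are independent.
Since $1-e^{-z/4}\ge\frac18\min(1,z)$, we get
\begin{equation}\label{eq:recursion}
g_{n+1}(t)\ge\frac18\int_1^te^{-s}\min\big(1,bg_n(t-s)\big)\,\dd s,\qquad t\ge1 .
\end{equation}
We draw two consequences.

First, for $t\ge t_n+1$, restricting the integral to $s\in[t-t_n,t-t_n+1]$ gives $g_{n+1}(t)\ge\frac1{16}e^{-(t-t_n)}$.
Hence $\min(1,bg_{n+1}(t))\ge\frac b{16}e^{-(t-t_n)}$ for $t\ge t_n+\beta$.
Apply~\eqref{eq:recursion} again, now with $s\in[1,\beta+1]$, to get
\[
g_{n+2}(t_n+2\beta+16)\ge\frac{\beta b}{128}\,e^{-2\beta-16}\ge\frac1b .
\]
So $t_{2n}\ge2n(\beta+8)$.
Now $I_n\ge e^{\gamma(t_n-1)}/b$ and $\gamma(\beta+8)>\log(2b)$.
Therefore the sequence $I_n/(2b)^n$ is unbounded.

Second, multiply~\eqref{eq:recursion} by $e^{\gamma t}$, integrate, and keep only the region $t-s>t_n$.
This gives
\[
I_{n+1}\ge\frac b8\int_1^\infty e^{-7s/\beta}\,\dd s\int_{t_n}^\infty e^{\gamma v}g_n(v)\,\dd v
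\ge\frac{b\beta}{112}\big(I_n-2e^{\gamma t_n}\big).
\]
In particular,
\begin{equation}\label{eq:dichotomy}
I_n>4e^{\gamma t_n}\quad\text{implies}\quad I_{n+1}\ge\frac{b\beta}{224}\,I_n .
\end{equation}

Call $n$ a \emph{record} if $I_{n-k}\le(2b)^{-k}I_n$ for all $0\le k\le n$.
There are infinitely many records, since $I_n/(2b)^n$ is unbounded.
Let $\mathcal N$ be the set of records with $I_n\le4e^{\gamma t_n}$.
By~\eqref{eq:dichotomy}, a record outside $\mathcal N$ is immediately followed by another record.
If $\mathcal N$ were finite, we would thus have $I_{n+1}\ge\frac{b\beta}{224}I_n$ for all large $n$.
This contradicts~\eqref{eq:Iupper}, because $e^6>224$.
To conclude, note that $g_{n-k}(t)\le e^{-\gamma(t-1)}I_{n-k}$ for $t\ge1$, by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The case $\theta=\alpha$ is Proposition~\ref{prop:one}, so let $0<\theta<\alpha$.
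For $n\in\mathcal N$, define a probability on $\Lambda$ by
\[
\mu_n(\zeta)=\frac1{z_n}\int_0^\infty e^{\theta t}\,\prob^{A_n}(\zeta_t=\zeta)\,\dd t .
\]
The normalizing constant $z_n$ is finite by~\eqref{eq:order}, and $z_n\ge e^{\theta(t_n-1)}/b\to\infty$.
By the Markov property, $\|\mu_nP_s-e^{-\theta s}\mu_n\|_{\ell^1}\le s/z_n$.
So it suffices to show that $(\mu_n)_{n\in\mathcal N}$ is tight, as any limit point is then a QSD with rate $\theta$.

Fix $R>0$, and take $n\in\mathcal N$ with $t_n\ge R+1$.
We claim that there is a summable function $p_R$ on $V$, not depending on $n$, such that
\[
\prob(y\in\eta^{A_n}_t)\le p_R(y)\quad\text{for all }t\ge t_n-R .
\]
For the $b^k$ sites of generation $k\ge0$, Lemma~\ref{lem:front} allows us to take $p_R(y)=4e^{R+1}(2b)^{-k}$.
An ancestor $y$ of $o$ can only be infected through an arrow from $o$ to its parent $o'$.
So we can take $p_R(y)=\frac12\int_0^\infty\prob(y\in\eta^{o'}_s)\,\dd s$, which is summable by~\eqref{S}.
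No other site is ever infected, and the claim is proved.

For finite $W\subseteq V$, let $F_W\subseteq\Lambda$ be the finite set of classes of non-empty subsets of $W$.
Split the integral defining $\mu_n$ at time $t_n-R$, and use the Markov property at that time.
We obtain
\[
\mu_n(\Lambda\setminus F_W)\le be^{\theta}\bigg(\frac{e^{-\theta R}}{\theta}
+\int_0^\infty e^{\theta s}\min\Big(\sum_{y\notin W}p_R(y),\ m(s)\sum_yp_R(y)\Big)\,\dd s\bigg).
\]
Since $\theta<\alpha$, the integral tends to $0$ as $W\uparrow V$, by dominated convergence.
Taking $R$ large and then $W$ large proves tightness.
\end{proof}

\begin{remark}
Theorem~\ref{thm:tree} shows that~\eqref{S} alone does not imply uniqueness.
We do not claim that~\eqref{E} is necessary, and we do not know an exact criterion for uniqueness when it fails.
\end{remark}

\end{document}
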